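\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{A short proof of Currier's theorem on simplex-clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A $d$-simplex-cluster consists of $d+1$ sets of size $k$ that cover at most $2k$ points and have no common point, although every $d$ of them have one. Currier proved that, for $4\le d+1\le k$ and $n\ge 2k-d+2$, a family of $k$-subsets of $[n]$ without this configuration has at most $\binom{n-1}{k-1}$ members, and that only stars attain the bound. We give a short proof of both statements. We cut a random $k$-set into $d+1$ parts, apply the same weighted inequality to each part, and add. The only outside result needed is the Erd\H{o}s--Ko--Rado inequality. With an eigenvalue bound in its place, the argument covers all $k>d\ge2$ and $n>dk/(d-1)$.
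\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom Xk$ be the collection of $k$-subsets of a set $X$. A family is \emph{intersecting} if no two of its members are disjoint. The \emph{full star} at a point $x$ consists of all members of $\binom{[n]}k$ that contain $x$. By the Erd\H{o}s--Ko--Rado (EKR) theorem \cite{ekr}, no intersecting family is larger once $n\ge2k$.

\begin{theorem}\label{ekr}
If $n\ge 2k\ge2$ and $\FF\subseteq\binom{[n]}k$ is intersecting, then $|\FF|\le\binom{n-1}{k-1}$.
\end{theorem}

\noindent Katona \cite{katona} gave a well-known short proof. Following a question of Erd\H{o}s about triangles, Chv\'atal proposed that the bound survives when a disjoint pair is replaced by a larger minimal configuration with empty intersection.

\begin{definition}
Distinct sets $B_0,\dots,B_d$ form a \emph{$d$-simplex} if no point lies in all of them, while every $d$ of them share a point.
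\end{definition}

\begin{conjecture}[\cite{chvatal}]\label{conj}
For $k>d\ge2$ and $n\ge (d+1)k/d$, the largest subfamilies of $\binom{[n]}k$ without a $d$-simplex are the full stars.
\end{conjecture}

\noindent Chv\'atal settled the case $k=d+1$, and a theorem of Frankl \cite{frankl} gives the bound for $n<dk/(d-1)$. The conjecture was later proved for $n>n_0(k,d)$ by Frankl and F\"uredi \cite{ff}, for $d=2$ by Mubayi and Verstra\"ete \cite{mv}, and for $n>n_0(d)$ by Keller and Lifshitz \cite{kl}. Keevash and Mubayi \cite{km} conjectured that it is enough to forbid the simplices with a small union.

\begin{definition}
A $d$-simplex of $k$-sets is a \emph{$d$-simplex-cluster} if its union has at most $2k$ points.
\end{definition}

\noindent Lifshitz \cite{lifshitz} proved their conjecture for large $n$ with $k$ linear in $n$. Our purpose is to give a simpler proof of the following theorem of Currier \cite{currier}.

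\begin{theorem}\label{main}
Let $4\le d+1\le k$ and $n\ge 2k-d+2$. If $\FF\subseteq\binom{[n]}k$ has no $d$-simplex-cluster, then
$$|\FF|\le\binom{n-1}{k-1},$$
and equality forces $\FF$ to be a full star.
\end{theorem}

\noindent Recent preprints of Huang \cite{huang} and of Wu and Feng \cite{wf} complete the proofs of Conjecture \ref{conj} and of the Keevash--Mubayi conjecture, respectively. Both rely on \cite{currier} in the range above: the first quotes its lemmas, and the second quotes Theorem \ref{main} itself.

Currier's proof combines three estimates. An inequality of Borg \cite{borg} bounds the link of each $d$-set in terms of a marked subfamily, a second estimate controls the $(k-1)$-sets of degree one and two, and a third converts this into a bound on the number of marks. Equality is then reduced to Chv\'atal's theorem through an auxiliary $(d+1)$-uniform family. Two steps have since been shortened. Currier, Gadalova and Ran \cite[Theorem 2.1]{cgr} derive Borg's inequality from EKR in a few lines, and Huang \cite{huang} identifies the star by analysing equality in the estimates and then exchanging points. The three estimates are still needed after these improvements.

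Here a single inequality replaces all three. No sets are marked and no degree classes are counted, and the equality cases of EKR and of Borg's inequality are not used, nor is Chv\'atal's theorem. The inequality is a form of EKR that applies to every uniform family.

\begin{theorem}\label{weighted}
Let $1\le a\le m$, let $|X|=a+m$, and let $\GG\subseteq\binom Xa$. For $P\in\GG$, let $v(P)$ be the number of points covered by the members of $\GG$ disjoint from $P$. Then
$$\sum_{P\in\GG}\frac{a}{a+v(P)}\le\binom{a+m-1}{a-1}.$$
\end{theorem}

\noindent The proof adapts the random-order proof of the Caro--Wei bound on independent sets (see \cite{as}), and it refines the argument of \cite{cgr} just mentioned. Bounding every nonzero $v(P)$ by $m$ gives back Borg's inequality.

\begin{proof}
Order $X$ uniformly at random. Keep $P\in\GG$ if its first point precedes all $v(P)$ points covered by the members disjoint from it. This happens with probability $a/(a+v(P))$. Two disjoint sets cannot both be kept, so by Theorem \ref{ekr} at most $\binom{a+m-1}{a-1}$ sets are kept. Take expectations.
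\end{proof}

\noindent From now on $\FF$ is as in Theorem \ref{main}, and $m=n-k$. Thus $m\ge k-d+2\ge3$.

\begin{definition}
Let $A\in\FF$, and let $P\subseteq A$ have size $a\ge1$. A \emph{replacement} for $P$ is a set $Q\subseteq[n]\setminus A$, necessarily of size $a$, such that $(A\setminus P)\cup Q\in\FF$. Let $v(A,P)\le m$ be the number of points covered by the replacements for $P$, and put
$$w(A,P)=\frac{a(a+m)}{a+v(A,P)}.$$
For $A\notin\FF$, put $w(A,P)=0$.
\end{definition}

\noindent We cut a $k$-set into $d+1$ parts and add up their weights. The next lemma shows that the total is at least $n$ for members of $\FF$, while Theorem \ref{weighted} will show that its average over all $k$-sets is at most $k$. The simplex-cluster built in the proof is that of \cite[Lemma 1]{currier}, with all parts treated alike. Such replacements also appear in the $\mathbf a$-clusters of F\"uredi and \"Ozkahya \cite{fo}.

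\begin{lemma}\label{local}
Partition $A\in\FF$ into a set $P_0$ of size $k-d$ and singletons $P_1,\dots,P_d$. Then
$$\sum_{i=0}^d w(A,P_i)\ge n.$$
If equality holds, then one of the numbers $v(A,P_i)$ is $0$ and all the others are $m$.
\end{lemma}

\begin{proof}
We always have $w(A,P_i)\ge|P_i|$, with equality only if $v(A,P_i)=m$. A part with no replacement has weight $|P_i|+m$. Since the sizes of the parts add up to $k$, both claims follow if such a part exists.

Otherwise, choose any replacement $Q_i$ for each $P_i$, and let $B_i=(A\setminus P_i)\cup Q_i$. These are $d+1$ distinct members of $\FF$. All of them except $B_j$ contain $P_j$, and they cover at most $k+\sum_i|Q_i|=2k$ points. As they do not form a $d$-simplex-cluster, their intersection $\bigcap_iQ_i$ contains a point $y$. In particular $Q_1=Q_2=\{y\}$. The same reasoning applies after changing any one $Q_i$, and one of $Q_1,Q_2$ is then still $\{y\}$. Hence
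\begin{equation}\label{common}
\text{every replacement for every part contains }y.
\end{equation}
Each singleton part therefore has $v(A,P_i)=1$ and weight $1+(m-1)/2$. If there are $s$ singleton parts, the total weight is at least $k+s(m-1)/2$. For $m\ge4$ this exceeds $k+m=n$, because $s\ge d\ge3$. For $m=3$ we have $k-d=1$, so $s\ge4$, and it again exceeds $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $A$ uniformly at random from all of $\binom{[n]}k$, and then choose a uniformly random partition $(P_0,\dots,P_d)$ of $A$ with the sizes in Lemma \ref{local}. Fix $i$, let $a=|P_i|\le m$, and condition on $S=A\setminus P_i$. Then $P_i$ is a uniformly random $a$-subset of the $(a+m)$-set $X=[n]\setminus S$. Let $\GG=\{P\in\binom Xa:S\cup P\in\FF\}$. For $P\in\GG$, the members of $\GG$ disjoint from $P$ are exactly the replacements for $P$ in $S\cup P$. So Theorem \ref{weighted} gives
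$$\EE\bigl[w(A,P_i)\mid S\bigr]=\frac{a+m}{\binom{a+m}a}\sum_{P\in\GG}\frac a{a+v(P)}\le a.$$
Adding over $i$ and applying Lemma \ref{local}, we obtain
\begin{equation}\label{sum}
n\cdot\frac{|\FF|}{\binom nk}\ \le\ \EE\sum_{i=0}^d w(A,P_i)\ \le\ \sum_{i=0}^d|P_i|\ =\ k.
\end{equation}
This says that $|\FF|\le\binom{n-1}{k-1}$.

Suppose that $|\FF|=\binom{n-1}{k-1}$. By \eqref{sum}, Lemma \ref{local} holds with equality for every $A\in\FF$ and every partition of the given sizes. Any two points of $A$ can serve as $P_1$ and $P_2$. Writing $v(A,x)$ for $v(A,\{x\})$, we conclude that
\begin{equation}\label{rigid}
v(A,x)\in\{0,m\}\text{ for all }x\in A,\text{ and }v(A,x)=0\text{ for at most one }x\in A.
\end{equation}
We finish with the exchange argument of Huang \cite[Lemma 3.5]{huang}. Since $\FF$ is neither empty nor all of $\binom{[n]}k$, some exchange of one point takes a member of $\FF$ to a non-member. So there are $A\in\FF$ and $x\in A$ with $v(A,x)<m$, and hence $v(A,x)=0$. Take any $z\in A\setminus\{x\}$ and $y\notin A$, and let $A'=(A\setminus\{z\})\cup\{y\}$. By \eqref{rigid} we have $v(A,z)=m$, so $A'\in\FF$. Moreover,
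$$(A'\setminus\{x\})\cup\{z\}=(A\setminus\{x\})\cup\{y\}\notin\FF,$$
so $v(A',x)<m$, and hence $v(A',x)=0$. We may therefore repeat the step from $A'$, with the same $x$. Such steps reach every $k$-set containing $x$. Thus $\FF$ contains the full star at $x$, and the two families have the same size.
\end{proof}

\noindent This completes the proof of Theorem \ref{main}. We close by noting that the argument allows parts of other sizes, and that it reaches further if EKR is replaced by Lov\'asz's eigenvalue bound. The resulting statement is contained in the theorem of Wu and Feng \cite{wf}, who use the same eigenvalue within an induction on $d$.

\begin{theorem}\label{wider}
The conclusion of Theorem \ref{main} holds whenever $k>d\ge2$ and $n>dk/(d-1)$.
\end{theorem}

\begin{proof}
In Theorem \ref{weighted}, put $r=\binom ma$ and redefine $v(P)$ to be $m/r$ times the number of members of $\GG$ disjoint from $P$. We first check that the inequality remains true. The Kneser graph on $\binom Xa$, in which disjoint sets are adjacent, is $r$-regular with least eigenvalue $-ar/m$ \cite{lovasz}. If $M$ is its adjacency matrix, then $L=aI+(m/r)M$ is positive semidefinite and has the constant vector as an eigenvector with eigenvalue $a+m$. Let $g(P)=1/(a+v(P))$ on $\GG$, and let $g=0$ elsewhere. Using $2g(P)g(Q)\le g(P)^2+g(Q)^2$ for disjoint $P,Q\in\GG$, we get
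$$\frac{a+m}{\binom{a+m}a}\Bigl(\sum_P g(P)\Bigr)^2\le g^{T}Lg\le\sum_{P\in\GG}g(P)^2\bigl(a+v(P)\bigr)=\sum_Pg(P).$$
Hence $a\sum_Pg(P)\le\binom{a+m-1}{a-1}$, as required.

Accordingly, redefine $v(A,P)$ to be $m/\binom m{|P|}$ times the number of replacements for $P$. This changes nothing when $P$ is a singleton. Since $d+1\le k<(d-1)m$, we can fix sizes $1\le|P_i|\le m$ for $0\le i\le d$ that add up to $k$, with $|P_1|=|P_2|=1$. The proof of Lemma \ref{local} is unchanged up to \eqref{common}, which now gives $v(A,P_i)\le|P_i|$ for every $i$. The total weight in that case is at least
$$\sum_{i=0}^d\frac{|P_i|+m}2=\frac{k+(d+1)m}2>k+m=n.$$
So Lemma \ref{local} holds for these sizes, and the proof of Theorem \ref{main} applies word for word.
\end{proof}

\end{document}
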